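\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\ALG}{\texttt{LADDER}}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bS}{\boldsymbol S}

\title{The Optimal Dependence on the Threshold\\ in Threshold Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In noiseless non-adaptive threshold group testing, $k=\lfloor n^\theta\rfloor$ out of $n$ items are defective, and a test is positive if it contains at least $t$ defectives. For $\theta$ close to one, the best known designs for exact recovery use order $k\log k/\sqrt t$ tests, and their precise number of tests has been conjectured to be optimal. We disprove this conjecture and show that, for all $t$ and $\theta$, the optimal number of tests is
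\[
k\log(n/k)+\frac{k\log k}{t}
\]
up to absolute constant factors. The upper bound is attained by an algorithm with running time $O(n\log^2n)$, even when no item may appear twice in a test. The lower bound holds for arbitrary designs. Its proof replaces the FKG inequality, which does not apply to threshold tests, by a counting argument for a random repair process.
\end{abstract}

\tableofcontents

\section{Introduction}

Group testing asks us to find a few defective items in a large population by testing pools of items. In the classical problem, one defective suffices to make a test positive. In \emph{threshold group testing} (TGT), introduced by Damaschke \cite{Dam}, at least $t$ defectives are required.

When the number of defectives is polynomially large, a higher threshold can be an advantage. Coja-Oghlan, van der Hofstad, Krieg, M\"uller, Riddlesden and Scheftelowitsch \cite{SPOT} gave an efficient algorithm that saves a factor of order $\sqrt t$ over classical group testing at high prevalence, and they conjectured that no design does better. In this article we show that the true saving is of order $t$.

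\subsection{Main Results}

Let $V$ be a set of $n$ items, and fix $\theta\in(0,1)$ and an integer $t\ge2$. The set $V_1$ of defectives is a uniformly random subset of $V$ of known size $k=\lfloor n^\theta\rfloor$. A \emph{design} is a list of $m$ tests, where test $a$ contains item $x$ with multiplicity $w_a(x)\in\NN_0$. For a function $w$ and a set $S$ we write $w(S)=\sum_{x\in S}w(x)$. Test $a$ is positive if and only if $w_a(V_1)\ge t$. This is the model of \cite{SPOT}. A design is \emph{simple} if all multiplicities are $0$ or $1$. Unless stated otherwise, asymptotic notation and `w.h.p.' refer to $n\to\infty$ with all other parameters fixed.

Write $P_j(d)=\pr(\Po(d)=j)$ and $P_{\ge j}(d)=\pr(\Po(d)\ge j)$, and let $H$ denote entropy in nats. Put $f_t(d)=-d\log(1-P_{t-1}(d))$ and $f_t=\sup_{d>0}f_t(d)$. The main theorem of \cite{SPOT} recovers $V_1$ from $(1+\eps)\msc$ tests, where
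\begin{equation}\label{eq:msc}
\msc=\inf_{d>0}\max\Big\{\frac1{H(P_{\ge t}(d))},\frac{\theta}{(1-\theta)f_t(d)}\Big\}\,k\log\frac nk\ \ge\ (1-o(1))\frac{k\log k}{f_t}.
\end{equation}
Here $f_t=O(\sqrt t)$ as $t\to\infty$; see Appendix~\ref{app:compare}. Our first result replaces $f_t$ by a quantity that grows linearly in $t$. Let
\[
\gamma=\max_{0<\alpha<1}\alpha(\alpha-1-\log\alpha)=0.1619\ldots
\]

\begin{theorem}\label{thm:upper}
There are numbers $\eta_t\ge\gamma t/\e$ with $\liminf_{t\to\infty}\eta_t/t\ge\gamma$ for which the following holds. For all $t\ge2$, $0<\theta<1$, $\eps>0$ and all large $n$, there is a randomised design with
\[
m\le(1+\eps)\Big(k\log_2\frac nk+\frac{k\log k}{\eta_t}\Big)
\]
tests on which a deterministic algorithm \ALG{} outputs $V_1$ with probability at least $1-\eps$, in time $O(n\log^2n)$. If $\eta_t$ is replaced by $c_0t$, for an absolute constant $c_0>0$, then the design can be chosen simple.
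\end{theorem}

Our second result shows that linear growth is best possible. It makes no assumption on the design or on the running time.

\begin{theorem}\label{thm:lower}
For all $t\ge2$, $0<\theta<1$ and $\eps>0$, every design with
\[
m\le(1-\eps)\max\Big\{k\log_2\frac nk,\ \frac{k\log k}{t+4\sqrt t}\Big\}
\]
tests and every inference algorithm recover $V_1$ with probability $o(1)$.
\end{theorem}

Thus the least number $m^*$ of tests that permits recovery with any fixed probability in $(0,1)$ satisfies
\[
(1-o(1))\max\Big\{k\log_2\frac nk,\frac{k\log k}{5t}\Big\}\le m^*\le(1+o(1))\Big(k\log_2\frac nk+\frac{17\,k\log k}{t}\Big).
\]
Let $n\to\infty$ first. Then the ratio of $m^*$ to the counting bound $k\log_2(n/k)$ tends to one if $t(1-\theta)\to\infty$, and to infinity if $t(1-\theta)\to0$. For $\theta$ close to one, $\msc$ exceeds $m^*$ by a factor $\Omega(\sqrt t)$. The next result makes the comparison for individual thresholds.

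\begin{corollary}\label{cor:conj}
Let $t\ge2$. For every $\theta$ sufficiently close to one there is $\delta>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(a)] If $t\le4$ or $t\ge48$, then $(1-\delta)\msc$ tests suffice for efficient recovery with any prescribed probability below one. If $t$ is sufficiently large, the design can be chosen simple.
\item[(b)] For every $t\ge2$, $(1-\delta)\msc$ tests suffice for efficient recovery with probability at least $1/3$. With a simple design, they suffice for probability at least $\e^{-t}$.
\end{enumerate}
\end{corollary}

By (b), there is no $t\ge2$ for which recovery fails w.h.p.\ below $\msc$ for all $\theta$ and all designs. For small $\theta$, on the other hand, $\msc$ equals the counting bound and cannot be improved.

We do not determine the leading constant in front of $k\log k/t$. As $t\to\infty$, our bounds place it between $1$ and $1/\gamma<6.18$. We also leave open whether (a) extends to $5\le t\le47$.

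\subsection{Previous Work}

\paragraph{Thresholds and conjectures.}
For $t=1$, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL} found the optimal number of tests over all designs. For $t\ge2$, van der Hofstad, M\"uller and Riddlesden \cite{HMR} proved that recovery fails w.h.p.\ below $\msc$ on the constant-column design. They conjectured that $\msc$ is the threshold for arbitrary designs, and identified the failure of the FKG inequality as the obstacle to a proof. The matching algorithm is that of \cite{SPOT}.

Tran, McMorrow and Scarlett \cite{TMS} allow each test to select its own threshold up to $t$. They achieve $(1+o(1))k\log_2(n/k)+O(k\log n/\sqrt t)$ tests. Under regularity conditions on the design, they also prove a converse that agrees with $\msc$ as $\theta\to1$. Our designs contain groups of almost identical tests and fall outside those conditions. Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the optimal order in their model as well, since the proof of Theorem~\ref{thm:lower} is unchanged if some thresholds are lowered.

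\paragraph{Techniques.}
Several of our ingredients have precedents.
\begin{itemize}
\item Approximate recovery followed by cleaning, analysed through expansion, is the strategy of \cite{CGHL,SPOT}.
\item A pool is repeated over a window of $O(\sqrt t)$ selectable thresholds in \cite{TMS}.
\item Reference groups containing a useful number of defectives were used by Chan et al.\ \cite{Chan}. Reductions of TGT to $t=1$ by known defectives or by duplication are described in \cite{HMR}.
\item Our approximate recovery combines concatenation \cite{KS} with random coding for a bounded number of defectives \cite{Mal}.
\item The lower bound uses disguised items and a reduction to a denser instance, as in \cite{Ald,CGHL}. Its repair process is in the spirit of Moser and Tardos \cite{MT}.
\end{itemize}

\subsection{Gadgets and the Test Design}\label{sec:design}

Exact recovery requires every defective to be \emph{pivotal} somewhere: removing it must change some outcome. In a single random pool containing about $t$ defectives, this has probability $O(t^{-1/2})$. Suppose instead that we could test a pool with $\alpha t$ expected defectives, $\alpha<1$, at all thresholds $1,\dots,t$. Then a defective would be pivotal unless the pool contained $t$ others, an event of probability $\e^{-\Omega(t)}$. This gives a constant exponent per test, in place of $t^{-1/2}$.

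To lower the threshold, we add copies of a \emph{helper} set that we hope contains exactly one defective. This hope fails with constant probability, so a separate helper set for each pool would destroy the exponent. We therefore share one helper set among all pools of a layer. W.h.p.\ a constant fraction of the layers then works, \emph{simultaneously for all items}. This is why the expectation in \eqref{eq:eff} below stands outside the logarithm.

\begin{definition}
A \emph{gadget} consists of \emph{item columns} $u_1,\dots,u_h\in\NN_0^r$, \emph{helper columns} $c_1,\dots,c_D\in\NN_0^r$, and positive reals $d,\lambda_1,\dots,\lambda_D$. Here $r,h\ge1$ and $D\ge0$. It is \emph{simple} if all columns are $0/1$ vectors.

For a \emph{state} $N\in\NN_0^D$, let $\boldsymbol Z=\sum_jN_jc_j+\sum_j\boldsymbol Y_ju_j$, where the $\boldsymbol Y_j\sim\Po(d/h)$ are independent. Let $\boldsymbol u$ be an independent, uniformly chosen item column. Let $q(N)$ be the probability that $\boldsymbol Z$ and $\boldsymbol Z+\boldsymbol u$ have the same set of coordinates that are at least $t$. With $\bN$ a vector of independent $\Po(\lambda_j)$ variables, put
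\begin{equation}\label{eq:eff}
L=\E[-\log q(\bN)],\qquad\eta=dL/r.
\end{equation}
We call $\eta$ the \emph{efficiency} of the gadget.
\end{definition}

If $\boldsymbol u=u_j$ and $\boldsymbol Y_j\ge t$, then adding $\boldsymbol u$ changes no outcome. Hence
\begin{equation}\label{eq:q0}
q(N)\ge q_0:=P_{\ge t}(d/h)>0\qquad\text{for all }N.
\end{equation}
A single test without helpers has efficiency $f_t(d)$. The following proposition, proved in Section~\ref{sec:gadgets}, provides better gadgets.

\begin{proposition}\label{prop:gadgets}
There are gadgets of efficiency at least
\begin{enumerate}
\item[(i)] $\gamma t/\e$, for every $t\ge2$;
\item[(ii)] $(\gamma-o(1))t$, as $t\to\infty$;
\item[(iii)] $c_0t$, for every $t\ge2$, where the gadget is simple and $c_0>0$ is an absolute constant;
\item[(iv)] $0.6654$, $0.840$ and $0.891$, for $t=2$, $3$ and $4$, respectively.
\end{enumerate}
\end{proposition}

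Fix $\eps>0$ and a gadget with $L>0$. The main part of the design has
\[
\ell=\lceil(1+\eps)\log k/L\rceil\ \text{ layers, each with }\ B=\lceil k/d\rceil\ \text{ bins.}
\]
For each $i\in[\ell]$ and $j\in[D]$, reserve a \emph{cell} $(i,j)$ of $\lfloor\lambda_jn/k\rfloor$ items, all cells being disjoint. The $O((n/k)\log n)=o(n)$ items in the cells are the \emph{helpers}. All other items are \emph{ordinary}.

In each layer, each ordinary item chooses a bin and an item column, uniformly and independently. Each bin of layer $i$ yields $r$ tests. The $a$-th test contains every ordinary item of the bin, with multiplicity equal to the $a$-th entry of its column. It also contains every item of cell $(i,j)$, with multiplicity equal to the $a$-th entry of $c_j$. The layers use
\begin{equation}\label{eq:count}
\ell Br=(1+\eps+o(1))\,k\log k/\eta
\end{equation}
tests in total. Two further batches of tests serve the first two phases of \ALG.

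\subsection{Diagnosing the Helpers}

Since there are few helpers, the first phase can classify all of them at negligible cost.

\begin{proposition}\label{prop:helpers}
There is a simple randomised design with $O(\log^5n)$ tests from which the defective helpers are identified w.h.p., in time $O(n)$.
\end{proposition}

\subsection{Approximate Recovery}

The second phase classifies almost all items, using a number of tests that matches the counting bound.

\begin{proposition}\label{prop:approx}
For all $\eps,\delta>0$ and large $n$, there is a simple randomised design with at most $(1+\eps)k\log_2(n/k)$ tests from which a set $\tau$ with $\E|\tau\triangle V_1|\le\delta k$ is computed in time $O(n\log n)$.
\end{proposition}

\subsection{Cleaning Phase}

Let $\tau\subseteq V$ be an estimate of $V_1$ and let $x$ be an ordinary item. A layer \emph{supports $x$ under $\tau$} if the observed outcomes of the bin of $x$ differ from those that the defective set $\tau\setminus\{x\}$ would produce. For a parameter $\beta>0$, a \emph{cleaning step} keeps the labels of the helpers, and declares an ordinary item defective if and only if more than $\beta\ell$ layers support it under $\tau$. One step takes time $O(n\ell)$.

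Let $N^{(i)}\in\NN_0^D$ list the numbers of defectives in the cells of layer $i$. Let $\mathcal E$ be the event that at most $\log^2n$ helpers are defective and
\[
-\sum_{i=1}^\ell\log q(N^{(i)})\ge(1+\eps/2)\log k.
\]
This event depends only on $V_1$.

\begin{proposition}\label{prop:clean}
There are $\beta,\delta>0$ such that, given $\mathcal E$, the following holds w.h.p. For every $\tau$ that is correct on the helpers and has $|\tau\triangle V_1|\le\delta k$, a cleaning step at least halves $|\tau\triangle V_1|$.
\end{proposition}

The algorithm \ALG{} now proceeds as follows.
\begin{enumerate}
\item Identify the defective helpers by Proposition~\ref{prop:helpers}.
\item Compute $\tau$ by Proposition~\ref{prop:approx}, and overwrite the labels of the helpers with those from phase~1.
\item Perform $\lceil\log_2n\rceil$ cleaning steps and output the result.
\end{enumerate}

\begin{theorem}\label{thm:general}
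Fix a gadget, $\theta\in(0,1)$ and $\eps>0$, and let $n$ be large.
\begin{enumerate}
\item[(a)] If $\eta>0$, then \ALG{} recovers $V_1$ with probability at least $1-\eps$, in time $O(n\log^2n)$, from at most $(1+\eps)(k\log_2(n/k)+k\log k/\eta)$ tests.
\item[(b)] For any state $N$ with $q(N)<1$, the same holds with $\eta$ replaced by $-(d/r)\log q(N)$ and success probability at least $\pr(\bN=N)-\eps$.
\end{enumerate}
If the gadget is simple, so is the design.
\end{theorem}

\begin{proof}
(a) The expected number of defective helpers is $O(\log n)$, so w.h.p.\ there are at most $\log^2n$. The law of $(N^{(i)},N^{(i')})$ is the same for all $i\ne i'$, and converges to that of two independent copies of $\bN$. By \eqref{eq:q0}, $-\log q$ is bounded. Chebyshev's inequality therefore shows that $-\ell^{-1}\sum_i\log q(N^{(i)})\to L$ in probability. Hence $\mathcal E$ holds w.h.p.

Take $\delta$ from Proposition~\ref{prop:clean}, and apply Proposition~\ref{prop:approx} with $\eps\delta/2$ in place of $\delta$. By Markov's inequality, phase~2 leaves at most $\delta k$ errors with probability at least $1-\eps/2-o(1)$. Phase~3 then removes them all. The number of tests follows from \eqref{eq:count}, after decreasing $\eps$.

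(b) Use the same $D$ cells in all layers, and replace $L$ by $-\log q(N)$ in the definition of $\ell$. With probability $\pr(\bN=N)+o(1)$ these cells are in state $N$, and then $\mathcal E$ holds. The proofs of Propositions~\ref{prop:helpers} and~\ref{prop:clean} do not require different layers to have different cells, so we conclude as in (a).
\end{proof}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:general}(a) and Proposition~\ref{prop:gadgets}. Corollary~\ref{cor:conj} is derived in Appendix~\ref{app:compare}.

\section{Proof of Proposition~\ref{prop:helpers} (Diagnosing the Helpers)}

Draw $\lceil\log^4n\rceil$ independent sets $Z$, each containing each helper independently with probability $1/\log^2n$. For each $Z$, perform $\lceil\log n\rceil$ tests $Z\cup R$. In each test, $R$ is a fresh random set containing each ordinary item independently with probability $k/n$. Call $Z$ \emph{clear} if the fraction of positive outcomes is below $P_{\ge t}(1)+P_{t-1}(1)/2$. Declare a helper defective if it belongs to no clear set.

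W.h.p.\ at most $\log^2n$ helpers are defective; condition on such a set $V_1$. The number of defectives in $R$ converges in distribution to $\Po(1)$. Thus $Z\cup R$ is positive with probability $P_{\ge t}(1)+o(1)$ if $Z\cap V_1=\emptyset$, and with probability at least $P_{\ge t}(1)+P_{t-1}(1)-o(1)$ otherwise. By Hoeffding's inequality and a union bound, w.h.p.\ the clear sets are exactly those without defectives.

A given non-defective helper lies in a given $Z$ with $Z\cap V_1=\emptyset$ with probability at least $1/(4\log^2n)$. The probability that some non-defective helper lies in no such set is at most $n\exp(-\log^2n/4)=o(1)$. \qed

\section{Proof of Proposition~\ref{prop:approx} (Approximate Recovery)}

We split $V$ into blocks with a bounded expected number of defectives, and repeatedly hash each block to an alphabet of constant size. First we construct a code for this alphabet.

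Fix a small $\xi>0$, and let $d'$ solve $P_{\ge t}(d')=1/2$. For an integer $K$, put
\[
\mathcal J=\{j\in\NN:|j-K|\le K^{2/3}\},\qquad\rho=d'/K,\qquad\pi_j=\pr(\Bin(j,\rho)\ge t).
\]
Choose $K$ so large that the $\pi_j$ with $j\in\mathcal J$ are distinct and satisfy
\begin{equation}\label{eq:Hj}
H(\pi_j)/j\ge(1-\xi)\log2/K.
\end{equation}
Let $r_0=\lceil K\log_2Q/(1-2\xi)\rceil$. Give each symbol in $[Q]$ a column of $r_0$ independent Bernoulli$(\rho)$ entries. A set $S\subseteq[Q]$ \emph{produces} the vector $y\in\{0,1\}^{r_0}$ that records in which rows the columns of $S$ sum to at least $t$.

\begin{lemma}\label{lem:inner}
There is a decoder which, given the columns and $y$, returns at most $2K$ symbols and has the following property. If $y$ is produced by a fixed set $S$ with $|S|\in\mathcal J$, then it returns $S$ with probability tending to one as $Q\to\infty$.
\end{lemma}

\begin{proof}
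The decoder chooses the $j\in\mathcal J$ for which $\pi_j$ is closest to the fraction of ones in $y$. With probability tending to one, this is $|S|$, so we may analyse the remainder with $j=|S|$.

For a $j$-set $S'$ and $\emptyset\ne A\subseteq S'$, let $\Pi(S',A)$ be the probability that $S'$ produces the observed $y$ after the columns of $A$ are resampled. The decoder accepts $S'$ if $S'$ produces $y$ and $\Pi(S',A)\le Q^{-|A|}/r_0$ for all such $A$. It returns the accepted set if there is exactly one, and $\emptyset$ otherwise.

Let $X_1,\dots,X_j$ be independent Bernoulli$(\rho)$ variables and $Y=\mathbf 1\{\sum_lX_l\ge t\}$. By independence,
\[
I(X_l;Y\mid X_1,\dots,X_{l-1})=I(X_l;Y,X_1,\dots,X_{l-1}).
\]
By symmetry these quantities are non-decreasing in $l$, and by the chain rule they sum to $H(\pi_j)$. Summing the last $i$ of them gives
\[
H(Y\mid X_1,\dots,X_{j-i})\ge iH(\pi_j)/j.
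\]
For $A\subseteq S$ with $|A|=i$, the variable $-\log\Pi(S,A)$ is a sum of $r_0$ independent, identically distributed, bounded variables with mean $H(Y\mid X_1,\dots,X_{j-i})$. By \eqref{eq:Hj}, its expectation is at least $\frac{1-\xi}{1-2\xi}\,i\log Q$. By the law of large numbers, $S$ is accepted with probability tending to one.

Now let $S'\ne S$ and $A=S'\setminus S$. The columns of $S$ determine $\Pi(S',A)$, and given these columns, $S'$ produces $y$ with probability exactly $\Pi(S',A)$. Hence $S'$ is accepted with probability at most $Q^{-|A|}/r_0$. There are at most $\binom jiQ^i$ sets $S'$ with $|A|=i$. So some $S'\ne S$ is accepted with probability at most $2^j/r_0\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Partition $V$ into $\lceil k/K\rceil$ blocks whose sizes differ by at most one. Call a block \emph{regular} if its number of defectives lies in $\mathcal J$. Given that $x$ is defective, the number of other defectives in its block has mean $K+o(1)$ and variance at most $K+o(1)$. By Chebyshev's inequality, the expected number of defectives in irregular blocks is $O(K^{-1/3}k)$. Choose $K$ so that this is at most $\delta k/2$. Then choose a large constant $Q$ with $Q^\xi\ge4K$.

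Each block undergoes
\[
\ell_0=\Big\lceil\frac{\log(n/k)}{(1-3\xi)\log Q}\Big\rceil
\]
independent rounds. In each round we draw fresh columns, and each item draws a uniformly random symbol. For $a\in[r_0]$, we test the set of items of the block whose symbol has a one in row $a$. We then apply the decoder of Lemma~\ref{lem:inner}, and call an item \emph{listed} if its symbol is returned. Let $\tau$ be the set of items listed in at least $(1-\xi)\ell_0$ rounds. The number of tests is $\lceil k/K\rceil\ell_0r_0\le(1+\eps)k\log_2(n/k)$ if $\xi$ is small and $Q$ is large. Each call to the decoder takes constant time.

Condition on $V_1$. If $Q$ is large, then in each round of a regular block, with probability at least $1-\xi/2$, the defectives draw distinct symbols and the decoder returns these symbols. So each defective in a regular block belongs to $\tau$ with probability $1-o(1)$.

The decoder's output does not depend on the symbols of non-defective items. Each such item is therefore listed with probability at most $2K/Q$ in each round, independently. It belongs to $\tau$ with probability at most
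\[
2^{\ell_0}(2K/Q)^{(1-\xi)\ell_0}\le Q^{-(1-2\xi)\ell_0}=o(k/n).
\]
Altogether, $\E|\tau\triangle V_1|\le\delta k/2+o(k)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:clean} (Cleaning Phase)}

Throughout this section we condition on a set $V_1$ satisfying $\mathcal E$. A layer is \emph{pivotal} for an ordinary defective $x$ if it supports $x$ under the true set $V_1$.

\begin{lemma}[Many pivotal layers]\label{lem:pivotal}
There is $\beta>0$ such that w.h.p.\ every ordinary defective has more than $2\beta\ell$ pivotal layers.
\end{lemma}

\begin{proof}
There are $(1-o(1))k$ ordinary defectives. Fix one of them, $x$. In any layer, count the other ordinary defectives in the bin of $x$ according to their columns. These counts converge in total variation to independent $\Po(d/h)$ variables. By \eqref{eq:q0}, layer $i$ thus fails to be pivotal with probability $(1+o(1))q(N^{(i)})$, uniformly in $i$. The layers are independent.

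If $x$ has at most $2\beta\ell$ pivotal layers, then some set of $\lfloor2\beta\ell\rfloor$ layers contains them all. For $\beta<1/4$, this has probability at most
\[
\binom{\ell}{\lfloor2\beta\ell\rfloor}q_0^{-2\beta\ell}\,\e^{o(\ell)}\prod_{i=1}^\ell q(N^{(i)})
\le\exp\big(\ell(H(2\beta)-2\beta\log q_0+o(1))\big)\,k^{-1-\eps/2}.
\]
Since $\ell=O(\log k)$, this is $o(1/k)$ for small $\beta$. A union bound completes the proof.
\end{proof}

For a set $T$ of ordinary items, let $T^*$ be the set of ordinary items $x$ that share a bin with an item of $T\setminus\{x\}$ in at least $\beta\ell$ layers.

\begin{lemma}[Expansion]\label{lem:expand}
For every $\beta>0$ there is $\delta>0$ such that w.h.p.\ $|T^*|\le|T|/2$ for all $T$ with $|T|\le\delta k$.
\end{lemma}

\begin{proof}
Suppose that $T$ violates the bound, so that $T\ne\emptyset$. Choose $T'\subseteq T^*$ of size $\lfloor|T|/2\rfloor+1$, and let $U=T\cup T'$ and $u=|U|$. Then $u\le2\delta k$ and $|T'|\ge u/3$.

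If, in some layer, $j$ items of $U$ share their bin with another item of $U$, then $U$ occupies at most $u-j/2$ bins of that layer. So when the $u\ell$ bin choices of $U$ are exposed one by one, at least $|T'|\beta\ell/2\ge\beta\ell u/6$ of them hit a bin already occupied by $U$. Each choice does so with conditional probability at most $u/B\le2\delta d$. For a fixed $U$, the event therefore has probability at most
\[
2^{u\ell}(2\delta d)^{\beta\ell u/6}\le n^{-2u}
\]
if $\delta$ is small, because $\ell=\Omega(\log n)$. Summing over $U$ gives $\sum_{u\ge1}n^{-u}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Assume the conclusions of both lemmas, and let $T=\tau\triangle V_1$. Consider an ordinary item $x\notin T^*$. In all but fewer than $\beta\ell$ layers, the sets $\tau\setminus\{x\}$ and $V_1\setminus\{x\}$ agree on the bin of $x$. They also agree on the helpers.

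If $x$ is non-defective, none of these layers supports $x$. If $x$ is defective, each of these layers that is pivotal supports $x$, and there are more than $\beta\ell$ of those. In both cases $x$ is classified correctly. The new errors are thus contained in $T^*$, and $|T^*|\le|T|/2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:gadgets} (Efficient Gadgets)}\label{sec:gadgets}

In parts (i)--(iii), the only item column is $(1,\dots,1)$. We call the coordinates of $\sum_jN_jc_j$ the \emph{offsets} in state $N$. If $\boldsymbol Y_1=y$, then adding an item flips any test with offset $t-1-y$. Consequently, if the offsets include $t-T,\dots,t-1$, then $q(N)\le P_{\ge T}(d)$.

Take $d=\alpha T$, where $\alpha$ is the maximiser in the definition of $\gamma$. The Chernoff bound \eqref{eq:chernoff} gives
\begin{equation}\label{eq:G}
-d\log P_{\ge T}(d)\ge\gamma T^2.
\end{equation}
So if the offsets in state $\bN$ include $t-T,\dots,t-1$ with probability at least $\pi$, then
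\begin{equation}\label{eq:flat}
\eta\ge\pi\gamma T^2/r.
\end{equation}

\subsection{One Helper Cell (Part (i))}\label{sec:one}

Take $r=t$, $D=1$, $\lambda_1=1$ and $c_1=(0,1,\dots,t-1)$. With probability $1/\e$ we have $\bN=1$, and then the offsets are $0,\dots,t-1$. By \eqref{eq:flat}, $\eta\ge\gamma t/\e$.

\subsection{Removing the Factor $\e$ (Part (ii))}

We choose the rows so that the offsets fill an interval almost perfectly in nearly every state. Fix $\xi\in(0,1)$. For integers $M$ and $D$, let $\mathcal N$ be the set of $N\in\{0,1\}^D$ whose number of ones satisfies $M/(1+\xi)\le|N|\le M$. Give every cell the mean $\lambda_j=M/((1+\xi/2)D)$. Choosing first $M$ and then $D$ large, we have $\pr(\bN\in\mathcal N)\ge1-\xi$.

For a large integer $Q$, consider the hypergraph with vertices $(N,y)$, where $N\in\mathcal N$ and $y\in\mathbb Z/(Q|N|)\mathbb Z$. Each vector $v\in\{0,\dots,Q\,M!-1\}^D$ defines the edge
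\[
\big\{\big(N,\langle v,N\rangle\bmod Q|N|\big):N\in\mathcal N\big\},
\]
whose size does not depend on $Q$. Spread a total weight of $QM$ uniformly over the vectors $v$, adding the weights of coinciding edges.

For uniform $v$, the residue $\langle v,N\rangle\bmod Q|N|$ is uniform. Hence each vertex is covered with weight $M/|N|\ge1$. If $N\ne N'$, then one of these vectors has a one in a position where the other has a zero, so their two residues are independent. Two vertices with the same $N$ lie in no common edge. Thus any two vertices are jointly covered with weight at most $M/Q$.

By Theorem~\ref{thm:kahn}, for large $Q$ there is a set $\mathcal C$ of at most $(1+\xi)QM$ vectors whose edges cover all vertices. None of $M,D,Q,\mathcal C$ depends on $t$.

Let the rows of the matrix $(c_1,\dots,c_D)$ be
\[
v+bQ(1,\dots,1),\qquad v\in\mathcal C,\quad b\in\NN_0,\quad b\le\frac{(1+\xi)t}{QM}.
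\]
Then $r\le(1+\xi)^2t+(1+\xi)QM$. Put $C=QM\cdot M!$, and let $N\in\mathcal N$ and $C\le y<t$. Some $v\in\mathcal C$ satisfies $\langle v,N\rangle\equiv y\pmod{Q|N|}$, and $0\le\langle v,N\rangle\le C$. Hence $y=\langle v,N\rangle+bQ|N|$ with
\[
0\le b\le\frac{t}{Q|N|}\le\frac{(1+\xi)t}{QM},
\]
so $y$ is an offset. Applying \eqref{eq:flat} with $T=t-C$ yields $\liminf_{t\to\infty}\eta/t\ge\gamma(1-\xi)/(1+\xi)^2$. Finally, let $\xi\to0$.

\subsection{Simple Gadgets (Part (iii))}

Let $J=\lceil\log_2t\rceil+2$, and let $A>3$ be an integer to be chosen. Take $A$ cells of mean one. Take $J$ further cells, with counts $X_0,\dots,X_{J-1}$ of means $\E X_j=2^j+(3/2)^j$. The rows are all $0/1$ vectors of length $A+J$. Thus $r\le2^{A+3}t$, and the offsets are the subset sums of the cell counts.

Put $S_j=X_0+\dots+X_{j-1}$. Suppose that each of the first $A$ cells contains exactly one defective, and that $X_j\le A+S_j$ for all $j$. By induction on $j$, every integer in $[0,A+S_J]$ is then an offset.

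The variable $S_j-X_j$ has mean $(3/2)^j-3$ and variance at most $5\cdot2^j$. By Chebyshev's inequality,
\[
\pr(\exists j:X_j>A+S_j)\le\sum_{j\ge0}\frac{5\cdot2^j}{(A-3+(3/2)^j)^2}.
\]
The terms are dominated by $5(8/9)^j$, so the sum tends to zero as $A\to\infty$. Fix an absolute constant $A$ for which it is at most $1/4$.

Moreover, $S_J$ is Poisson with mean at least $4t\ge8$, so Chebyshev's inequality gives $\pr(S_J<t)\le1/4$. Hence all of $0,\dots,t-1$ are offsets with probability at least $\e^{-A}/2$. Now \eqref{eq:flat} gives the claim with $c_0=\gamma\e^{-A}2^{-A-4}$.

\subsection{Small Thresholds (Part (iv))}

No helpers are needed here. For $t=2$ take the single item column $(2,1)$, and for $t=3$ take $(3,2,1)$. In both cases, adding an item to a bin with at most $t-1$ defectives flips some test, so $q\le P_{\ge t}(d)$. With $d=1$, the efficiencies are at least
\[
-\tfrac12\log(1-2/\e)>0.6654\qquad\text{and}\qquad-\tfrac13\log(1-5/(2\e))>0.840.
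\]

For $t=4$, take $u_1=(4,2,1,1)$, $u_2=(1,4,2,1)$ and $u_3=(2,1,4,1)$. By cyclic symmetry we may assume that $\boldsymbol u=u_1$. The following table lists a test that flips, for bins with at most two defectives.
\[
\begin{array}{c|ccccccccc}
\boldsymbol Z&0&u_1&u_2&u_3&u_1+u_2&u_1+u_3&2u_2&u_2+u_3&2u_3\\\hline
\text{test}&1&2&1&1&3&2&1&1&2
\end{array}
\]
Only the case $2u_1$ is missing. If the bin has three defectives, test~4 flips. Hence $q\le P_{\ge4}(d)+P_2(d)/9$. For $d=1.6$ this is less than $0.1076$, so $\eta\ge-0.4\log0.1076>0.891$. \qed

\section{Proof of Theorem~\ref{thm:lower} (Lower Bound)}

We will show that, with too few tests, many items are \emph{disguised}: their labels affect no outcome. An item is disguised if, in each of its tests, the total multiplicity of the other defectives avoids a certain interval. These events are not monotone, so we first need a substitute for the FKG inequality.

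\subsection{Avoiding Intervals}

\begin{lemma}[Repair lemma]\label{lem:repair}
Let $U$ be a finite set, and let $\bS$ contain each element of $U$ independently with probability $p\in(0,1)$. For each $a$ in a finite index set, let $I_a\subseteq\{0,\dots,t-1\}$ be an interval of integers, and let $v_a,w_a:U\to\NN_0$ satisfy $v_a\le w_a$ and $v_a(U)>t$. Suppose that the non-zero values of $v_a$ lie in $[\alpha_a,\beta_a]$, where $\alpha_a\ge1$. Put $s_a=\lceil|I_a|/\alpha_a\rceil$ and $R_a=t-1+\beta_a$. Then
\[
\pr\big(w_a(\bS)\notin I_a\text{ for all }a\big)\ge\prod_a\Big(1+\frac{R_a}{p\,(v_a(U)-t)}\Big)^{-s_a}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\bS$, and call a set \emph{good} if it avoids all the intervals. Start from $S=\bS$. While $S$ is not good, take the first $a$ with $w_a(S)\in I_a$, and \emph{repair} it by adding to $S$ a random $y\in U\setminus S$, chosen with probability proportional to $v_a(y)$. Since $v_a(S)<t$ at this moment, $y$ is chosen with probability at most $v_a(y)/(v_a(U)-t)$, and afterwards $v_a(S)\le R_a$.

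The value $w_a(S)$ never decreases, and it rises by at least $\alpha_a$ in each repair of $a$. So $a$ is repaired at most $s_a$ times, and the process ends in a good set. Label the $j$-th repair of $a$ by $e=(a,j)$, and write $v_e=v_a$ and $R_e=R_a$. Let $E=\{(a,j):1\le j\le s_a\}$.

A run is determined by its final set $S$, the set $F\subseteq E$ of repairs performed, and the injective map $y:F\to S$ recording the added elements. Indeed, the initial set is $S\setminus y(F)$, and the order of the repairs is then forced. Since $\mu(S\setminus y(F))\le\mu(S)p^{-|F|}$, the run has probability at most
\begin{equation}\label{eq:run}
\mu(S)\prod_{e\in F}\frac{v_e(y_e)}{p\,(v_e(U)-t)}.
\end{equation}

Call an injective map $y:F\to S$ \emph{admissible for $(S,F)$} if $F$ has an ordering $e_1,\dots,e_f$ with
\[
v_{e_i}\big(S\setminus\{y_{e_{i+1}},\dots,y_{e_f}\}\big)\le R_{e_i}\qquad\text{for all }i.
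\]
The map of any run is admissible, by the chronological order. We claim that for all $S$ and $F$,
\begin{equation}\label{eq:peel}
\sum_{y\text{ admissible for }(S,F)}\ \prod_{e\in F}v_e(y_e)\le\prod_{e\in F}R_e.
\end{equation}

We use induction on $|F|$, the case $F=\emptyset$ being trivial. If there is no admissible map, there is nothing to prove. Otherwise some $e\in F$ has $v_e(S)\le R_e$, for instance the last element of a valid ordering. Fix one such $e$, depending only on $(S,F)$.

For any admissible $y$, the restriction of $y$ to $F\setminus\{e\}$ is admissible for $(S\setminus\{y_e\},F\setminus\{e\})$. This holds with the induced ordering, because each set in the definition can only shrink. By induction, the left side of \eqref{eq:peel} is at most
\[
\sum_{z\in S}v_e(z)\prod_{e'\in F\setminus\{e\}}R_{e'}\le\prod_{e'\in F}R_{e'},
\]
which proves the claim.

Summing \eqref{eq:run} over all runs and applying \eqref{eq:peel}, we obtain
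\[
1\le\sum_{S\text{ good}}\mu(S)\sum_{F\subseteq E}\prod_{e\in F}\frac{R_e}{p\,(v_e(U)-t)}
=\mu(\text{good})\prod_{e\in E}\Big(1+\frac{R_e}{p\,(v_e(U)-t)}\Big).\qedhere
\]
\end{proof}

\subsection{Finding Disguised Items}

We may assume that $\eps<1$ and that the design and the algorithm are deterministic. The success probability is at most $2^m/\binom nk\le2^m(k/n)^k$, which settles the first term of the maximum. Suppose from now on that
\[
m\le(1-\eps)\frac{k\log k}{t+4\sqrt t}.
\]
Reducing all multiplicities to at most $t$ changes no outcome, so assume $w_a(x)\le t$.

\paragraph{Step 1: a denser, independent prior.}
Let $n'=\lceil k\log^3k\rceil$ and $p=k/n'$. Reveal to the algorithm a uniformly random set $V'\supseteq V_1$ of size $n'$. Given $V'$, the set $V_1$ is a uniform $k$-subset of $V'$, and we may restrict the design to $V'$.

Now let $\bS$ contain each item of $V'$ independently with probability $p$. Since $k$ is a mode of $|\bS|$, we have $\pr(|\bS|=k)\ge1/(n'+1)$. It therefore suffices to prove that every algorithm recovers $\bS$ with probability $k^{-\omega(1)}$.

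\paragraph{Step 2: bounded degrees.}
Put $\Gamma=\log^2k/p$ and $\Delta=\log^4k$. By the Chernoff bound, all tests with more than $\Gamma$ distinct items are positive, except with probability $k^{-\omega(1)}$. We delete these tests, at the cost of an additive $k^{-\omega(1)}$ in the success probability.

At most $m\Gamma/\Delta=o(n')$ items lie in more than $\Delta$ of the remaining tests. Reveal their labels and condition on them. Let $U$ be the set of the other items, and restrict $\bS$ and all $w_a$ to $U$. Test $a$ is now positive if and only if $w_a(\bS)\ge t_a$, for a known $t_a\le t$.

An item $x\in U$ is disguised if, for every test $a$ containing $x$,
\[
w_a(\bS\setminus\{x\})\notin I_{a,x}:=[t_a-w_a(x),\,t_a-1]\cap\NN_0.
\]
Let $\mathcal D_x$ denote this event.

\paragraph{Step 3: the average probability of being disguised.}
Let $b=\lfloor2\sqrt t\rfloor$. Split each test into a \emph{light part} $w_a\mathbf 1\{w_a\le b\}$ and a \emph{heavy part} $w_a\mathbf 1\{w_a>b\}$. Call a part $v$ \emph{thin} if $v(U)\le\log k$. At most $2m\log k=o(n')$ items belong to a thin part. Let $U'$ be the set of the remaining items of $U$, so that $|U'|=(1-o(1))n'$.

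For $x\in U'$, apply Lemma~\ref{lem:repair} on $U\setminus\{x\}$ to the tests containing $x$. Take the intervals $I_{a,x}$, and let $v_a$ be the part of $a$ that contains $x$. This part is not thin, so
\[
v_a(U\setminus\{x\})-t\ge v_a(U)-2t=(1-o(1))v_a(U).
\]
For a light part we have $s_a\le w_a(x)$ and $R_a=t-1+b$. For a heavy part we have $s_a\le2w_a(x)/(b+1)$ and $R_a=2t-1$. Using $\log(1+z)\le z$, we get
\[
-\log\pr(\mathcal D_x)\le\frac{1+o(1)}p\sum_{a\ni x}\kappa_{a,x}\frac{w_a(x)}{v_a(U)},
\]
where $\kappa_{a,x}=t+2\sqrt t$ if $x$ is light in $a$, and $\kappa_{a,x}=2\sqrt t$ if $x$ is heavy in $a$.

Within each part of each test, the fractions $w_a(x)/v_a(U)$ sum to one. Hence
\[
\sum_{x\in U'}-\log\pr(\mathcal D_x)\le(1+o(1))\frac{m(t+4\sqrt t)}p\le(1-\eps+o(1))\,n'\log k.
\]
By Markov's inequality, at least $\eps n'/3$ items satisfy
\begin{equation}\label{eq:disg}
\pr(\mathcal D_x)\ge k^{-1+\eps/2}.
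\end{equation}

\paragraph{Step 4: independent disguised items.}
Let the neighbourhood of $x$ consist of $x$ and all items of $U$ that share a test with it. It has at most $1+\Delta\Gamma=k^{o(1)}$ elements, and it meets at most $(1+\Delta\Gamma)^2$ neighbourhoods. We can therefore greedily choose a set $X$ of $k^{1-o(1)}$ items that satisfy \eqref{eq:disg} and have pairwise disjoint neighbourhoods.

The events $\mathcal D_x$ with $x\in X$ are independent, and they are determined by the labels outside $X$. Condition on those labels. No test contains two items of $X$, so the labels of the disguised items of $X$ influence no outcome. These labels are still independent Bernoulli$(p)$ variables, and $p\le1/2$. If there are $j$ of them, any algorithm guesses them all with probability at most $(1-p)^j$. The success probability is thus at most
\[
\E\prod_{x\in X}(1-p\mathbf 1_{\mathcal D_x})=\prod_{x\in X}\big(1-p\,\pr(\mathcal D_x)\big)\le\exp\big(-p|X|k^{-1+\eps/2}\big)\le\exp(-k^{\eps/3}).
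\]
This bound is uniform in the labels revealed in Step~2, and it is $k^{-\omega(1)}$, as required. \qed

\appendix

\section{Probabilistic Toolbox}

Besides the inequalities of Markov, Chebyshev and Hoeffding and the binomial Chernoff bound, we use the Chernoff bound for the Poisson distribution,
\begin{equation}\label{eq:chernoff}
P_{\ge T}(\alpha T)\le\exp\big(-T(\alpha-1-\log\alpha)\big),\qquad0<\alpha<1.
\end{equation}
The following form of the Frankl--R\"odl--Pippenger theorem is needed only for Proposition~\ref{prop:gadgets}(ii).

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For every $s\in\NN$ and $\xi>0$ there is $\zeta>0$ with the following property. Suppose that a finite hypergraph has edges of size at most $s$ and edge weights $\phi\ge0$. Suppose further that $\sum_{e\ni x}\phi(e)\ge1$ for every vertex $x$, and $\sum_{e\ni x,y}\phi(e)\le\zeta$ for all distinct vertices $x,y$. Then the vertices can be covered by at most $(1+\xi)\sum_e\phi(e)$ edges.
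\end{theorem}

\section{Comparison with $\msc$ (Proof of Corollary~\ref{cor:conj})}\label{app:compare}

Recall that $k\log k=(\frac{\theta}{1-\theta}+o(1))\,k\log(n/k)$. By \eqref{eq:msc}, a bound $k\log_2(n/k)+k\log k/\eta$ is smaller than $\msc$ by a constant factor as soon as
\[
\frac\theta{1-\theta}\Big(\frac1{f_t}-\frac1\eta\Big)>\frac1{\log2}.
\]
By Theorem~\ref{thm:general}, it is therefore enough to exhibit efficiencies larger than $f_t$.

\paragraph{Upper bounds on $f_t$.}
The function $g(z)=-\log(1-z)/z$ is increasing on $(0,1)$, and $g(z)\le(1-z)^{-1/2}$. We have $f_t(d)=tP_t(d)\,g(P_{t-1}(d))$, and Stirling's formula gives $P_j(d)\le P_j(j)\le(2\pi j)^{-1/2}$. Hence
\begin{equation}\label{eq:fbar}
f_t\le tP_t(t)\,g\big(P_{t-1}(t-1)\big)\le\bar f_t:=\Big(\frac{t}{2\pi\big(1-(2\pi(t-1))^{-1/2}\big)}\Big)^{1/2}.
\end{equation}
Note that $\bar f_t=O(\sqrt t)$ and that $\bar f_t/t$ is decreasing. The middle expression in \eqref{eq:fbar} gives $f_4<0.885$.

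For $t=2$ we distinguish two ranges. If $d\le1.4$, then $f_2(d)\le-1.4\log(1-1/\e)<0.643$. If $d\ge1.4$, then $P_1(d)<0.3453$, so $f_2(d)\le4\e^{-2}g(0.3453)<0.6643$. Thus $f_2\le0.6643$.

\paragraph{Part (a).}
For $t=2,3,4$, the efficiencies in Proposition~\ref{prop:gadgets}(iv) exceed the bounds $f_2\le0.6643$, $\bar f_3<0.816$ and $f_4<0.885$. Next, $\bar f_{48}<2.849<2.857<48\gamma/\e$. So $\gamma t/\e>\bar f_t$ for all $t\ge48$, and Proposition~\ref{prop:gadgets}(i) applies. For simple designs, $c_0t>\bar f_t$ once $t$ is large.

\paragraph{Part (b).}
Apply Theorem~\ref{thm:general}(b) to the gadget of Section~\ref{sec:one} in state $N=1$, which has probability $1/\e>1/3$. For a simple design, take instead $t-1$ cells of mean one, and for $0\le a\le t-1$ let row $a$ contain the first $a$ cells. The state $(1,\dots,1)$ has probability $\e^{1-t}>\e^{-t}$.

In both cases $r=t$ and the offsets are $0,\dots,t-1$, and we are free to choose $d$. It remains to find $d$ with
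\[
\eta'(d):=-(d/t)\log P_{\ge t}(d)>f_t.
\]
For $t=2$ we have $\eta'(1)>0.6654>f_2$. For $t\ge8$, \eqref{eq:G} gives $\eta'(d)\ge\gamma t>\bar f_t$ for a suitable $d$, because $\bar f_8<1.225<8\gamma$. The remaining cases are covered by the following table.
\[
\begin{array}{c|ccccc}
t&3&4&5&6&7\\\hline
\text{upper bound on }\bar f_t&0.816&0.910&0.998&1.079&1.154\\
\text{lower bound on }\eta'(t/3)&0.84&1.02&1.19&1.36&1.53
\end{array}
\]
This completes the proof. \qed

\end{document}
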